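\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1}}

\title{Potential Vorticity and Noether's Conservation\\ Laws -- the Complete List for Stratified Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gon\c calves and Mansfield recovered the conservation of potential vorticity from the Noether laws of a finite-dimensional group of particle relabellings. One would like to know everything that the full relabelling group conserves. In two dimensions this was settled by Izosimov, Khesin and Mousavi.

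In this paper, we settle the question for generic states of a three-dimensional stratified fluid, compressible or Boussinesq, on a closed manifold or between isentropic boundaries. That is, we classify the generic coadjoint orbits. A complete set of invariants consists of the space of contours on which entropy and potential vorticity are constant, the circulation around these contours, and finitely many integers which measure how the contours are twisted. We also show that the integers are independent of the other invariants.
\end{abstract}

\section{Introduction}
Noether's Theorem turns the invariance of a fluid Lagrangian under particle relabelling into an infinite family of conservation laws. Most of these refer to the labels. The conserved quantities that can be computed from the state of the fluid at a single instant, and that are common to all Lagrangians with this symmetry, are the \emph{Casimirs}. They are the constraints under which the energy is varied in the theory of steady flows and their stability \cite{AK}.

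In \cite{GM}, Gon\c calves and Mansfield expressed Noether's laws through a moving frame, with a view to fluid problems that conserve potential vorticity. For shallow water they found that the laws of the subgroup SL(2) already imply this conservation. How much more does the whole group give? For a two-dimensional fluid the generic answer is known: Izosimov, Khesin and Mousavi \cite{IKM,IK} classified the coadjoint orbits by measured Reeb graphs and circulations. See \cite{DFMS} for variable density and \cite{Kirillov} for surfaces with boundary. For a homogeneous three-dimensional fluid no classification is known. Helicity is the only regular invariant of the vorticity \cite{EPT}, although there are less regular ones \cite{CCT}.

The fluids of meteorology and oceanography are three-dimensional and stratified. They carry an entropy $s$ and Ertel's potential vorticity $q$, and their classical Casimirs are the integrals
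\begin{equation}\label{classical}
\int_M G(s,q)\,\mu,
\end{equation}
where $\mu$ is the mass and $G$ is arbitrary \cite{Salmon,PM}. The circulations around the \emph{contours}, the curves on which $s$ and $q$ are both constant, are conserved as well and are used to define background states of the atmosphere \cite{MB}. To our knowledge, a complete list of Casimirs has not been found for this or any other fully three-dimensional ideal fluid.

In this paper, we find the complete list for the stratified fluid, on an open and dense set of states. It is shown in Table \ref{list}. Our main result, Theorem \ref{main}, says that two such states lie on the same coadjoint orbit if and only if these data agree. Equivalently, some orientation-preserving homeomorphism must match $s$, $q$ and the circulations. No further invariants come from the smooth structure, from the singular contours or from the critical points of the entropy.

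\begin{table}[h]
\centering
\begin{tabular}{|ll|}
\hline
Invariant & Nature\\
\hline
Space $W$ of contours & A two-dimensional complex over the $(s,q)$-plane\\
Circulation $C$ & A function on $W$, which determines all of (\ref{classical})\\
Twist numbers & One integer for each enclosed region of $W$\\
\hline
\end{tabular}
\caption{The conserved quantities of a generic stratified flow.}\label{list}
\end{table}

In Section \ref{setting}, we introduce generic states and construct the twist numbers. The space $W$ is the Stein factorization familiar from the study of stable maps \cite{Levine}, and the twist numbers are a relative version of Turaev's gleams, which Costantino and Thurston \cite{CT} attached to such maps.

In Section \ref{structure}, we solve a cohomological equation on the whole of $M$ and deduce the classification by Moser's method \cite{Moser}, following the plan of \cite{IKM}. The local analysis at folds goes back to \cite{CV,DMT}. At cusps it is due, in the language of integrable systems, to Bolsinov, Guglielmi and Kudryavtseva \cite{BGK} in the analytic case and to Kudryavtseva and Martynchuk \cite{KM} in the smooth case. We prove these local statements in the form that we need.

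In Section \ref{applications}, we apply the result to stably stratified flows. We give a class of states for which the integrals (\ref{classical}) are complete, and we show that the twist numbers can be prescribed freely.

\subsection{Motivating example}\label{motivating}
Let $M=S^2\times[0,1]$ be a spherical shell and let $s$ be the height. Suppose that on each sphere $q$ has one minimum and three maxima $P_1,P_2,P_3$. Let the pass between $P_1$ and $P_2$ be at the level $q_1(s)$, and the pass between $P_2$ and $P_3$ at the level $q_2(s)$. Assume that the graphs of $q_1$ and $q_2$ meet only at $s=1/3$ and $s=2/3$, transversally, and that $q_2>q_1$ in between. The contours which surround $P_2$ and $P_3$ but not $P_1$ then form a lens-shaped family
$$R=\{1/3<s<2/3,\quad q_1(s)<q<q_2(s)\}.$$

As $s$ increases from $2/5$ to $3/5$, turn the disc inside one of these contours through $n$ full revolutions, taking up the shear along the neighbouring contours. Outside this layer $q$ is unchanged. In Section \ref{independence} we make this into a state $z_n$. All the $z_n$ have the same integrals (\ref{classical}) and the same circulation around every contour. They differ in the number of times that the lines of maxima $P_2$ and $P_3$ wind around each other. We will see that infinitely many of them lie on distinct orbits, so that no adiabatic motion leads from one to another.

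\section{Relabelling and the contours of potential vorticity}\label{setting}
In this section, we describe the states of the fluid and the invariants that will classify them. Everything is $C^\infty$ unless stated otherwise, and a function is \emph{flat} on a set if all its derivatives vanish there. Besides the normal forms and transversality theory of \cite{GG,Cerf}, we use Borel's lemma and the smooth division theorem \cite{GG}.

\subsection{States and Casimirs}
Let $M$ be a compact, connected, oriented three-manifold. A \emph{state} is a triple $z=(\mu,s,\alpha)$, where $\mu$ is a positive volume form, $s$ is a function and $\alpha$ is a one-form, the momentum per unit mass. If $M$ has a boundary, we require it to be \emph{isentropic}: $s$ is locally constant on $\partial M$, and $\dd s\neq0$ at the points of $\partial M$.

For a Lagrangian $\ell(u,\mu,s)$, where $u$ is the velocity and $\alpha\otimes\mu=\delta\ell/\delta u$, the equations of motion have the form \cite{HMR}
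\begin{equation}\label{motion}
(\partial_t+\Lie_u)\mu=0,\qquad(\partial_t+\Lie_u)s=0,\qquad(\partial_t+\Lie_u)\alpha=\dd\varphi+\psi\,\dd s.
\end{equation}
Only the functions $\varphi,\psi$ and the relation between $u$ and $\alpha$ depend on $\ell$. This covers the compressible Euler equations and, with $\mu$ held fixed, the Boussinesq equations. A Coriolis potential is included in $\alpha$. Noether's laws state that $\int_M\alpha(\xi)\mu$ is constant for every relabelling field $\xi$ which moves with the fluid and preserves $\mu$ and $s$.

\begin{definition}
Two states $z_0,z_1$ are \emph{equivalent} if there are a diffeomorphism $\Phi$ of $M$ and functions $\varphi,\psi$ such that
$$\Phi^*\mu_1=\mu_0,\qquad\Phi^*s_1=s_0,\qquad\Phi^*\alpha_1=\alpha_0+\dd\varphi+\psi\,\dd s_0.$$
A \emph{Casimir} is a function on states which is constant on equivalence classes.
\end{definition}

These classes are the coadjoint orbits of the semidirect product group underlying (\ref{motion}), and every solution stays in one of them. Requiring $\Phi$ to be isotopic to the identity gives the symplectic leaves.

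Define the vorticity $\omega$, the potential vorticity $q$, a map $F$ and a vector field $X$ by
$$\iota_\omega\mu=\dd\alpha,\qquad q\mu=\dd\alpha\wedge\dd s,\qquad F=(s,q):M\to\R^2,\qquad\iota_X\mu=\dd s\wedge\dd q.$$
Then $q=\omega(s)$. The field $X$ preserves $\mu$ and $F$, is tangent to $\partial M$, and vanishes exactly at the singular points of $F$. A \emph{contour} is a connected component of a fibre of $F$. It is \emph{regular} if it contains no singular point, in which case it is a closed orbit of $X$. Contours are oriented by $X$.

\subsection{Generic states and the Reeb space}
\begin{definition}
A state is \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] Near each singular point there are coordinates $(r,x,y)$ on $M$ and $(r,h)$ on $\R^2$ in which $F=(r,H)$, where $H$ is one of
$$x^2+y^2\ \text{(centre)},\qquad xy\ \text{(saddle)},\qquad y^2+x^3-3rx\ \text{(cusp)}.$$
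On $\partial M$ only centres and saddles occur, and there $M=\{r\ge0\}$.
\item[(G2)] A contour with more than one singular point lies in the interior and has exactly two. They are saddles, and their curves of critical values cross transversally.
\end{enumerate}
\end{definition}

\begin{lemma}
Generic states are open and dense in the $C^\infty$ topology, also when $\mu$ is fixed.
\end{lemma}

\begin{proof}
Perturb $s$ in the interior so that it is a Morse function with distinct critical values. At a critical point, $q=0$ and $\dd q=\mathrm{Hess}\,s(\omega,\cdot)$. Perturb $\alpha$ so that $\mathrm{Hess}\,s(\omega,\omega)\neq0$ at each of these points. Then $\dd q\ne0$ and $\mathrm{Hess}\,s$ is nondegenerate on $\ker\dd q$, so the point is a centre or a saddle.

Elsewhere there are coordinates $(s,x,y)$, and adding $A\,\dd y$ to $\alpha$ changes $q$ by $\partial A/\partial x$ times a nonzero factor. The jets of $q$ at finitely many such points can therefore be varied arbitrarily, and the proof of the multijet transversality theorem applies. Thus, for a residual set of $\alpha$, the restrictions of $q$ to the levels of $s$ form a generic one-parameter family of functions \cite{Cerf}. Their critical points are nondegenerate or of birth--death type, which gives (G1). The only coincidences of critical values are transversal crossings of two nondegenerate ones. We may also require that on the finitely many critical and boundary levels of $s$, away from the critical points of $s$, the critical points of $q$ are nondegenerate with distinct nonzero values. A centre is a whole contour, so (G2) follows.

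Condition (G1) is open, and each singular point has a neighbourhood in which every map close to $F$ is injective on its singular set. If $z_n\to z$, any sequence of contours of $z_n$ has a subsequence converging to a subset of one contour of $z$. Hence (G2) is open too.
\end{proof}

From now on all states are generic. The \emph{Reeb space} $W$ is the set of contours with the quotient topology, and $\pi:M\to W$ is the projection. A singular contour $K$ is a finite oriented graph, whose vertices are its singular points and whose edges are orbits of $X$. It is a point, a figure eight, a circle with a cusp, or a graph with two saddles.

For a small disc $D$ about $F(K)$, the component of $F^{-1}(D)$ containing $K$ is called a \emph{tube}. It is covered by the charts in (G1) and by flow boxes along the edges. The critical values in the tube divide its image into \emph{sectors}. The contours over a sector form finitely many families, each parametrized by the sector, which we call \emph{sheets}. As a contour in a sheet tends to $K$, it converges to a closed \emph{walk} in $K$. The walk is constant for the small ovals near a centre or a cusp. Over a given sector, each edge is traversed once, by exactly one walk. At a saddle the walks follow the quadrants of the $(x,y)$-plane. Hence an incoming half-edge is followed by one outgoing half-edge when $h>0$, and by the other when $h<0$.

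The regular contours form finitely many connected \emph{regions} of $W$. Each region is a surface with local coordinates $(s,q)$, whose boundary consists of contours in $\partial M$. Let $C(c)=\int_c\alpha$ be the circulation around a contour $c$, and let $T(c)$ be the period of $X$ on a regular one. If $\tau$ denotes the time of $X$, then locally $\mu=\dd s\wedge\dd q\wedge\dd\tau$, and $\dd\alpha$ restricts to $q\,\dd q\wedge\dd\tau$ on a level of $s$. By Stokes' Theorem,
\begin{equation}\label{action}
\pi_*\mu=T\,\dd s\,\dd q,\qquad\frac{\partial C}{\partial q}=qT.
\end{equation}
Thus $C$ determines the distribution of mass on $W$, and with it the integrals (\ref{classical}).

\subsection{Isomorphisms and twist numbers}
\begin{definition}
An \emph{isomorphism} of Reeb spaces is a homeomorphism $\kappa:W_0\to W_1$ with the following properties. It preserves $s$ and $q$, it matches the singular contours, and it matches the contours in $\partial M$. Further, for each singular $K$, some isomorphism of oriented graphs $K\to\kappa K$ takes the walk of each sheet to the walk of its image.

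A \emph{lift} of $\kappa$ over an open set $N\subset W_0$ is an orientation-preserving homeomorphism $\pi_0^{-1}N\to\pi_1^{-1}\kappa N$ which maps each contour $c$ onto $\kappa c$. It is \emph{smooth} if it is a diffeomorphism.
\end{definition}

For a function $\tau$, we write $S_\tau$ for the \emph{shift} $p\mapsto\exp(\tau(p)X)p$. If $\tau$ is smooth, the Jacobian of $S_\tau$ with respect to $\mu$ is $1+X\tau$. Step 2 below is an instance of Maksymenko's results on shifts \cite{Maks}.

\begin{lemma}\label{locallift}
Every isomorphism $\kappa$ has a smooth lift over a neighbourhood of the set of singular contours.
\end{lemma}

\begin{proof}
\textbf{Step 1} We construct a lift on a tube about a singular contour $K$. Let $v$ be a vertex of $K$ and $v'$ the corresponding vertex of $\kappa K$. The germs of $F_0$ at $v$ and of $F_1$ at $v'$ have the same type and the same curve of critical values. (If there are two saddles, the curve of $v$ is the one across which the walks change at $v$.) For a centre they have the same image, and for a cusp the same branch of the curve comes from centres. Hence $F_1\Lambda=F_0$ for a germ of a diffeomorphism $\Lambda$, by the Morse lemma with a parameter or by Lemma \ref{cusplift}.

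Each normal form has an orientation-reversing symmetry, so we may take $\Lambda$ to preserve orientation. At a saddle, both $\Lambda$ and the graph isomorphism respect the direction of the half-edges and the way in which they follow one another. They therefore agree on the half-edges, after composing with $(x,y)\mapsto(-x,-y)$ if necessary. Along an edge, $F$ is a projection $D\times I\to D$, and the germs at the two ends extend to a family of increasing diffeomorphisms of intervals. The resulting diffeomorphism of tubes sends each sheet to the sheet with the corresponding walk, so it lifts $\kappa$.

\step{2} Let $g$ be a smooth lift of the identity on a tube about a centre or a figure eight. We claim that $g=S_\tau$ with $\tau$ smooth, on a thinner tube.

Each loop of a figure eight is the walk of a sheet, so $g$ preserves it. Hence near the saddle $g(r,x,y)=(r,xu,y/u)$, with $u$ smooth and positive. This is a smooth shift along $x\partial_x-y\partial_y$, and therefore along $X$, which is a nonzero multiple of that field. The function $\tau$ extends uniquely along the edges by flow boxes.

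At a centre, put $w=x+\mathrm{i}y$ and $g=(r,G)$, so that $G\bar G=w\bar w$. The linear part of $G$ is a multiple of $w$. By unique factorization, $w$ divides the Taylor series of $G$ for each $r$. Flat functions are divisible by $w$, so $G=we^{\mathrm{i}\theta}$ with $\theta$ smooth and real. This is again a smooth shift.

\step{3} In Step 2 we have $1+X\tau>0$. For any function $\chi(r)$ with values in $[0,1]$, the map $S_{\chi\tau}$ is a local diffeomorphism of the tube, homotopic to the identity along the contours, and hence a diffeomorphism. This allows us to pass from one smooth lift to another along an arc of centres or of figure eights. The singular contours form finitely many such arcs and circles, the arcs ending at cusp contours, two-saddle contours or boundary contours. Choose a lift near each end, cover the rest by chains of tubes, and join consecutive lifts.
\end{proof}

A region $R$ is \emph{enclosed} if it contains no contour in $\partial M$ and has no centre in its closure. Its frontier then lies in the compact set $W^e$ of singular contours which have an edge.

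Every region is immersed in the plane, so the circle bundles over $R$ and $\kappa R$ have sections $\sigma_0$ and $\sigma_1$. Let $\Lambda$ be a lift over a neighbourhood $N$ of $W^e$. The position of $\Lambda\sigma_0$ relative to $\sigma_1$, as a fraction of the period, is a map
$$\theta:N\cap R\to\R/\Z.$$

\begin{definition}
The \emph{twist number} $e_R(\kappa)\in\Z$ of an enclosed region $R$ is the total degree of $\theta$ on the boundary of a compact subsurface of $R$ containing $R\setminus N$ in its interior.
\end{definition}

\begin{lemma}\label{welldefined}
The twist number depends only on $\kappa$ and $R$, and
$$e_R(\kappa'\kappa)=e_R(\kappa)+e_{\kappa R}(\kappa').$$
\end{lemma}

\begin{proof}
A map to $\R/\Z$ has total degree zero on the boundary of any compact oriented surface on which it is defined. So the subsurface and the sections do not matter. Let $\Lambda'$ be a second lift, and put $g=\Lambda^{-1}\Lambda'$. It suffices to show that $g=S_\tau$, with $\tau$ continuous, on the contours of $R$ near $W^e$.

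As before, $g$ fixes the saddle of a figure eight and preserves each oriented loop. By continuity along the singular curves, it fixes every vertex and preserves every half-edge of each $K\in W^e$. On an edge of $K$ there is a unique $\tau$ with $g=S_\tau$, and flow boxes extend it continuously to a neighbourhood of the edge.

Near a vertex, a point on a contour of $R$ and its image under $g$ lie on the same arc of a fibre in the chart. At a saddle this holds because $g$ preserves each quadrant. At a cusp it holds because the only other component of a fibre is a small oval, which does not belong to an enclosed region. The time along this arc continues $\tau$ across the vertex.

Thus $\tau$ is defined on the contours of $R$ in a thin tube about $K$. Suppose that $K'\in W^e$ lies in this tube. The functions obtained from $K$ and from $K'$ agree near a point of an edge of $K'$, and so agree on all contours of $R$ close to $K'$. By compactness they fit together near $W^e$. The addition formula follows by composing lifts.
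\end{proof}

\begin{example}\label{running}
In Section \ref{motivating}, the lens $R$ is an enclosed region. Its two sides consist of figure eights and its two corners are contours with two saddles. The state is generic.
\end{example}

\begin{theorem}\label{globallift}
An isomorphism whose twist numbers all vanish has a smooth lift over the whole of $W_0$.
\end{theorem}

\begin{proof}
Take a smooth lift over a neighbourhood $N$ of the singular contours, and let $R$ be any region. In trivializations, the lift is a smooth family of elements of $\mathrm{Diff}^+(S^1)$ parametrized by $N\cap R$. This group is the product of the rotations and the convex set of diffeomorphisms fixing a point. After shrinking $N$, the family therefore extends to $R$ if and only if the angle $\theta$ does. Since $R\setminus N$ is compact, the obstruction lies in $H^2_c(R;\Z)$.

This group is zero if $R$ has boundary, and is $\Z$ otherwise. If $R$ is enclosed, the obstruction is $e_R(\kappa)=0$. In the remaining case $R$ is adjacent to an arc of centres. Compose the lift near this arc with $w\mapsto e^{2\pi\mathrm{i}n\chi(r)}w$, where $\chi$ rises from $0$ to $1$ on a short interval. This changes the obstruction by $\pm n$ and affects no other region, so the obstruction can be removed.
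\end{proof}

\section{Structure of the conservation laws}\label{structure}
We now show that nothing beyond the circulation is needed to distinguish two states with the same map $F$. The analytic part of the argument is contained in one linear equation.

\subsection{The cohomological equation}
\begin{theorem}\label{cohom}
Let $g\in C^\infty(M)$ satisfy $\oint_c g\,\dd\tau=0$ for every regular contour $c$ of a generic state. Then $g=Xf$ for some $f\in C^\infty(M)$.
\end{theorem}

\begin{proof}
\textbf{Step 1} We solve the equation near each singular point. In the chart of (G1), $X$ is a nonzero multiple of $X_0=H_y\partial_x-H_x\partial_y$. Dividing $g$ by the factor, we may replace $X$ by $X_0$. At a centre the flow of $X_0$ has period $\pi$, and
$$f(p)=\frac1\pi\int_0^\pi\sigma\,g(\exp(\sigma X_0)p)\,\dd\sigma$$
is a solution. The cusp is treated in Lemma \ref{cuspsolve}.

At a saddle, $X_0=x\partial_x-y\partial_y$. First let $g$ be flat on the $r$-axis, and cut it off to have compact support. Write $g=g_1+g_2$, where $g_1$ vanishes for $|x|\ge2|y|$ and $g_2$ vanishes for $|y|\ge2|x|$. Then $g_1$ is flat on $y=0$ and $g_2$ is flat on $x=0$. Hence
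$$f=-\int_0^\infty g_1(r,e^\sigma x,e^{-\sigma}y)\,\dd\sigma+\int_{-\infty}^0g_2(r,e^\sigma x,e^{-\sigma}y)\,\dd\sigma$$
converges with all its derivatives, and $X_0f=g$.

Next, $X_0(x^iy^j)=(i-j)x^iy^j$. By Borel's lemma and the flat case, an arbitrary $g$ can be written as $X_0f+a(r,xy)$ with $f$ and $a$ smooth. For small $r\neq0$, the contour through $(r,0,0)$ is a figure eight. The integral of $g$ over the contours near one of its loops is $-a(r,h)\log|h|$ plus a function of $h$ which is smooth up to $h=0$. This integral vanishes, so $a$ is flat on $h=0$, for $r\neq 0$ and then by continuity for all $r$. The flat case now absorbs $a(r,xy)$.

\step{2} We solve the equation on a tube about each contour $K$. For a regular contour we integrate from a transversal, and for a centre Step 1 suffices. Otherwise, choose a local solution $f_v$ at each vertex. For an edge $e$ from $v$ to $v'$, continue $f_v$ along $e$ as a solution and subtract $f_{v'}$. The difference is $c_e\circ F$, where $c_e$ is a smooth germ at $F(K)$. We must make all the $c_e$ vanish. The hypothesis says that
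\begin{equation}\label{walk}
\sum_{e\text{ in a walk}}c_e=0\quad\text{on the sector of that walk.}
\end{equation}
In particular, the sum of all the $c_e$ vanishes identically. This settles the case of a cusp, where there is one edge.

At a saddle $v$ we may modify $f_v$ in two ways. We may add any function of $F$. Secondly, suppose that the edge $i$ is followed at $v$ by the edge $o$ on one side of the curve $h=0$, and let $b$ be a smooth germ vanishing on the other side. The function equal to $b\circ F$ on the quadrant between $i$ and $o$, and to zero on the other quadrants, is smooth and is annihilated by $X$. Adding it to $f_v$ subtracts $b$ from $c_i$ and adds $b$ to $c_o$. We say that it \emph{transfers} $b$ from $i$ to $o$. Both operations preserve (\ref{walk}).

For a figure eight with loops $e,e'$, the germ $c_e$ vanishes on the side where $e$ is a walk by itself. On the other side $e$ is followed by $e'$. Transferring $c_e$ to $e'$ makes both germs zero.

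Now let $K$ have two saddles $v,v'$. Either there is a loop at each saddle and one edge in each direction between them, or there are two edges in each direction. In the first case, transfer the germ of each loop to a connecting edge, as above. The two remaining germs have sum zero, and we remove them by adding a function of $F$ to $f_v$.

In the second case, let $e_1,e_2$ go from $v$ to $v'$, let $e_3,e_4$ go back, and write $c_j=c_{e_j}$. By (G2), the defining functions $h,h'$ of the two critical curves are coordinates on the target. Choose their signs so that the edges follow one another according to
$$\begin{array}{llll}
h>0:&e_3\to e_1,\ e_4\to e_2,\qquad&h'>0:&e_1\to e_3,\ e_2\to e_4,\\
h<0:&e_3\to e_2,\ e_4\to e_1,&h'<0:&e_1\to e_4,\ e_2\to e_3.
\end{array}$$
By (\ref{walk}), $U=c_1+c_3$ vanishes for $h,h'\ge0$, so it is flat at the origin. An angular partition of unity gives $U=U_1+U_2$, with $U_1$ supported in $h\le0$ and $U_2$ in $h'\le0$. Transfer $U_1$ from $e_3$ to $e_2$, and $U_2$ from $e_1$ to $e_4$. Now $c_1+c_3=0$.

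Similarly, $V=c_1+c_4$ vanishes for $h,h'\le0$, so $V=V_1+V_2$ with $V_1$ supported in $h\ge0$ and $V_2$ in $h'\ge0$. Transfer $V_1$ from $e_4$ to $e_2$, and $V_2$ from $e_1$ to $e_3$. This gives $c_1+c_4=0$ and leaves $c_1+c_3$ unchanged. As the total is zero, $c_1=c_2=-c_3=-c_4$. Adding $-c_1\circ F$ to $f_v$ removes all four germs.

\step{3} A function of $F$ with small support, restricted to a tube and extended by zero, is smooth on $M$ and is annihilated by $X$. Finitely many such functions give a partition of unity, which joins the solutions of Step 2.
\end{proof}

\subsection{The circulation determines the state}
\begin{theorem}\label{rigidity}
Two generic states with the same map $F$ and the same circulation around every regular contour are equivalent, by a diffeomorphism isotopic to the identity.
\end{theorem}

\begin{proof}
\textbf{Step 1} We first match the masses. Let $X$ be the field of $z_0$, and write $\mu_1=(1+g)\mu_0$. By (\ref{action}) the periods of the two states agree where $q\neq0$, and hence everywhere. Since $\oint g\,\dd\tau=T_1-T_0=0$, Theorem \ref{cohom} gives $g=Xf$, that is,
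$$\mu_1-\mu_0=\dd(f\,\dd s\wedge\dd q).$$
Put $\mu_t=(1+tg)\mu_0$ for $0\le t\le 1$, and let $\Phi_t$ be the flow of $Y_t=-fX/(1+tg)$. Then $\iota_{Y_t}\mu_t=-f\,\dd s\wedge\dd q$, so $\Phi_t^*\mu_t=\mu_0$. The flow preserves each oriented contour. Pulling $z_1$ back by $\Phi_1$, we may assume that $\mu_1=\mu_0=\mu$.

\step{2} The form $\beta=\alpha_1-\alpha_0$ has zero integral around every regular contour. By Theorem \ref{cohom}, $\beta(X)=X\varphi$ for some $\varphi$. Thus $\gamma=\beta-\dd\varphi$ satisfies $\gamma\wedge\dd s\wedge\dd q=0$, and at regular points
$$\gamma=a\,\dd s+b\,\dd q$$
with unique coefficients. These extend smoothly to $M$. Indeed, in the charts of (G1) the components of $\gamma$ satisfy $\gamma_xH_y=\gamma_yH_x$. In each of the three cases $H_x$ and $H_y$ are part of a coordinate system. So $(\gamma_x,\gamma_y)$ is a smooth multiple of $(H_x,H_y)$, and $\gamma$ is a smooth combination of $\dd H$ and $\dd r$. Since the states have the same $q$, we also have $\dd\beta\wedge\dd s=0$, which reads
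\begin{equation}\label{bconstant}
\dd b\wedge\dd q\wedge\dd s=0.
\end{equation}

\step{3} Define $Y$ by $\iota_Y\mu=\dd s\wedge\dd b$. Its flow $\Psi_t$ preserves $\mu$, $s$ and $b$, and by (\ref{bconstant}) also $q$. It is tangent to $\partial M$ because $Ys=0$. If $\omega$ is the vorticity of $z_0$, then
$$\iota_Y\dd\alpha_0=-\iota_\omega\iota_Y\mu=-q\,\dd b+\omega(b)\,\dd s.$$
Therefore
$$\Lie_Y\alpha_0=b\,\dd q+\dd\big(\alpha_0(Y)-qb\big)+\omega(b)\,\dd s.$$
Pull this back by $\Psi_t$ and integrate over $[0,1]$. Modulo forms $\dd\varphi+\psi\,\dd s$, we obtain $\Psi_1^*\alpha_0=\alpha_0+b\,\dd q=\alpha_1$.
\end{proof}

\subsection{The classification}
\begin{theorem}\label{main}
Let $z_0,z_1$ be generic states on a compact, connected, oriented three-manifold $M$, either closed or with isentropic boundary. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The states lie on the same coadjoint orbit.
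\item[(b)] There is an orientation-preserving homeomorphism $\Lambda$ of $M$ such that $F_1\Lambda=F_0$ and $C_1(\Lambda c)=C_0(c)$ for every regular contour $c$.
\item[(c)] There is an isomorphism $\kappa:W_0\to W_1$ which preserves the circulation on the regular contours and whose twist numbers all vanish.
\end{enumerate}
Moreover, the states lie on the same symplectic leaf if and only if $\Lambda$ in (b) can be taken to be a diffeomorphism isotopic to the identity.
\end{theorem}

\begin{proof}
Neither $q$ nor $C$ changes when $\dd\varphi+\psi\,\dd s$ is added to $\alpha$. So (a) implies (b), with $\Lambda=\Phi$.

Assume (b). Then $\Lambda$ maps contours to contours and induces a homeomorphism $\kappa$. Centres, figure eights and two-saddle contours are recognized by their topology. Among the remaining contours, which are circles, those with a cusp are the limits of centres, and the cusp point is the limit point. Hence $\Lambda$ matches the singular contours and their vertices. It preserves the orientation of the regular contours, so it also matches the oriented edges and the walks. Thus $\kappa$ is an isomorphism with the global lift $\Lambda$. The angle $\theta$ of this lift is defined on the whole of each region, so the twist numbers vanish by Lemma \ref{welldefined}.

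Assume (c). Theorem \ref{globallift} gives a smooth global lift $\Lambda$, and Theorem \ref{rigidity} shows that $\Lambda^*z_1$ is equivalent to $z_0$. This proves (a). The last assertion also follows from Theorem \ref{rigidity}.
\end{proof}

Thus, on generic states, every Casimir is a function of the data in Table \ref{list}, with no assumption on its regularity or locality. A continuous Casimir is determined on all states by these values.

\section{Two applications to stably stratified flows}\label{applications}
In this section, $M=\Sigma\times[0,1]$ for a closed oriented surface $\Sigma$, and $s$ has no critical points. The levels of $s$ are then copies of $\Sigma$.

\subsection{When the classical Casimirs are complete}
\begin{corollary}
Let $\Sigma=S^2$. Then in Theorem \ref{main}(c) the circulation may be replaced by the mass distribution $\pi_*\mu$. If, for each of two generic states, $q$ has only two critical points on every level of $s$, then the states are equivalent if and only if
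$$\int_Ms_0^jq_0^k\,\mu_0=\int_Ms_1^jq_1^k\,\mu_1\qquad\text{for all }j,k\ge0.$$
\end{corollary}

\begin{proof}
A regular contour $c$ bounds a disc in its level sphere, on the side where $q$ is initially smaller. By Stokes' Theorem, $C(c)$ is the integral of $qT\,\dd q$ over the image of this disc in $W$. That image is a branch of the tree formed by the contours in the sphere, and it is respected by any isomorphism. So $\pi_*\mu$ determines $C$, and the converse is (\ref{action}).

Under the second hypothesis the two critical points are centres and the fibres of $F$ are connected. Thus $W=F(M)$ is the support of $F_*\mu$, a strip between two curves of centres, and there is no enclosed region. The moments determine the compactly supported measure $F_*\mu$. If they agree, the identity of this strip satisfies (c).
\end{proof}

\subsection{Independence of the twist numbers}\label{independence}
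\begin{theorem}
Let $z$ be generic and stably stratified, and assign an integer $n_R$ to each enclosed region. Then there are a generic stably stratified state $z'$ on $M$ and an isomorphism $\kappa:W\to W'$ which preserves the circulation and has $e_R(\kappa)=n_R$ for all $R$. If $z$ has an enclosed region, infinitely many distinct coadjoint orbits share its Reeb space, mass distribution and circulation.
\end{theorem}

\begin{proof}
By additivity it is enough to change one twist number. Choose a rectangle $|s-s_*|\le\epsilon$, $|q-q_*|\le\epsilon$ in $R$, and a function $\chi(q)$ which rises from $0$ to $1$ well inside it. On the layer $|s-s_*|<\epsilon$, let $g$ be the shift $S_{n\chi T}$ over the rectangle and the identity elsewhere. This is a diffeomorphism preserving $\mu$ and every contour.

Glue $\{s<s_*+\epsilon\}$ to $\{s>s_*-\epsilon\}$ by $g$. The forms and functions $\mu,s,q$ descend to the resulting manifold. It fibres over an interval with fibre $\Sigma$, so it is diffeomorphic to $M$, preserving orientation. Let $\alpha_-,\alpha_+$ be the copies of $\alpha$ on the two pieces, and put
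$$\alpha'=(1-\eta(s))\alpha_-+\eta(s)\alpha_+,$$
where $\eta$ rises from $0$ to $1$ within the layer. Both $\alpha_\pm$ have potential vorticity $q$ and circulation $C$, and so does $\alpha'$.

The two Reeb spaces are naturally identified, and the identity is a lift away from the rectangle. Over the rectangle, use the section coming from the lower piece. The angle $\theta$ is then zero on three sides and is $\pm n\chi(q)$ on the fourth. Hence $e_R=\pm n$, and the other twist numbers vanish.

For the last claim, let $\kappa_n:W\to W_n$ have twist number $n$ on $R$ and zero elsewhere. An automorphism of $W$ is determined by the image of one point in each region, and $W\to\R^2$ has finite fibres. So there are finitely many automorphisms, and their twist numbers are bounded by some $B$. If $z_n$ and $z_m$ are equivalent, Theorem \ref{main} gives $\kappa:W_n\to W_m$ with zero twist numbers. The automorphism $\kappa_m^{-1}\kappa\kappa_n$ then has twist number $n$ or $n-m$ on $R$. This is impossible when $n>B$ and $|n-m|>B$.
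\end{proof}

\noindent\textbf{Example \ref{running} (cont.)} The fields of Section \ref{motivating} do come from a state. Take $\mu=\nu\wedge\dd s$, with $\nu$ the area form of $S^2$, and subtract a function of $s$ from $q$ so that it has mean zero on each sphere. Then solve $\dd\alpha=q\nu$ on each sphere, smoothly in $s$. The construction above, applied to the lens $R$, gives the states $z_n$.

\section{Conclusion}
For a generic three-dimensional stratified fluid, we have found all the quantities that relabelling symmetry conserves and that do not refer to the labels. The numerical ones are contained in a single function, the circulation around the contours of entropy and potential vorticity. The rest are topological. Once the Reeb space is known, they reduce to finitely many twist numbers, which the circulation does not determine.

Two cases are not covered. We have not classified the non-generic states, which include many symmetric flows. Nor have we treated boundaries along which the entropy varies. There contours can end on the boundary, and further invariants are to be expected, as in two dimensions \cite{Kirillov}.

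\appendix
\section{Appendix}
Here we prove the two local results on cusps. Throughout,
$$H=y^2+x^3-3rx,\qquad F=(r,H),\qquad X_0=2y\partial_x-3(x^2-r)\partial_y.$$
We give $x,y,r,h$ the weights $2,3,4,6$, and write $\delta_\lambda$ for the corresponding scalings. The closed orbits of $X_0$ are ovals lying over $r>0$, $h^2<4r^3$.

\begin{lemma}\label{cuspsolve}
If a smooth germ $g$ has zero integral over all small ovals, then $g=X_0f$ for a smooth germ $f$.
\end{lemma}

\begin{proof}
\textbf{Step 1} We reduce to the case where $g$ is flat at the origin. The monomials $x^k$ and $x^ky$ generate the polynomials as a module over $\R[r,H]$, and
$$X_0x^{k+1}=2(k+1)x^ky,\qquad X_0(x^ky)=-(2k+3)x^{k+2}+(6k+3)rx^k+2kHx^{k-1}.$$
These identities respect the weights. By induction on $k$ and Borel's lemma,
$$g=X_0f+A(r,H)+xB(r,H)+(\text{a function flat at }0).$$
Put $I_j=\oint x^j\dd\tau$, which is homogeneous of weight $2j-1$. The hypothesis and scaling give $A_mI_0+B_{m-2}I_1=0$ for the homogeneous Taylor terms of $A$ and $B$.

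Set $r=1$, and let $x_1<-1<x_2<x_3<2$ be the roots of $x^3-3x=h$. Then
$$I_j=\int_{x_2}^{x_3}\frac{x^j\,\dd x}{\sqrt{(x-x_1)(x-x_2)(x_3-x)}}.$$
As $h\to2$, the period $I_0$ grows like $|\log(2-h)|$. Since $0<x+1<x-x_1$, the sum $I_0+I_1$ is at most $\sqrt3\,\pi$, and it is also bounded away from zero. So $1+I_1/I_0$ tends to zero at a logarithmic rate, and is not a rational function. Hence all $A_m$ and $B_{m-2}$ vanish.

We may thus assume that $g$ is flat at $0$. Multiplying by cut-off functions of $x$ and of $(r,H)$, we may also assume that it has compact support and zero integral over every oval.

\step{2} Let $\rho=(r^6+H^4)^{1/24}$, which has weight one. On the cone $x\le-3\rho^2$ we have $y^2\ge|x|^3/2$, and the cone meets no oval. A cut-off function of weight zero gives $g=g'+g''$, where both terms are smooth and flat at $0$, $g'$ is supported in this cone, and $g''$ is supported in $x\ge-4\rho^2$.

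On each half $\pm y>0$ of the cone, $(r,h,x)$ are coordinates and $X_0=2y\partial_x$. The function $g'/2y$, extended by zero, is a smooth function of $(r,h,x)$ which is flat at the origin. So is $f'=\int_0^xg'/2y\,\dd x$, and it is supported in the same cone. Thus $f'$ is smooth in $(r,x,y)$, and $X_0f'=g'$.

\step{3} The surface $S=\{\rho=1\}$ is smooth and invariant under $X_0$. On $[0,\infty)\times S$, the function
$$\tilde g(\lambda,p)=\lambda^{-1}g''(\delta_\lambda p)$$
is smooth, is flat on $\lambda=0$, and has zero integrals over the ovals. The components of the fibres of $(\lambda,F)$ are lines, ovals, centres, and saddles with one loop and two tails.

We solve $X_0\tilde f=\tilde g$ as in the proof of Theorem \ref{cohom}, using only centres and saddles. The ovals near the loop give a local solution at the saddle. The germ $c_e$ of the loop vanishes on the side of the ovals, and is transferred to the outgoing tail. Lines and tails impose no condition. A partition of unity on the target completes the construction.

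The Taylor coefficients $f_k(p)$ of $\tilde f$ at $\lambda=0$ satisfy $X_0f_k=0$. So does a Borel sum $\sum\chi(\lambda/\epsilon_k)\lambda^kf_k(p)$. Subtracting it, we make $\tilde f$ flat on $\lambda=0$.

Now $f''(\delta_\lambda p)=\tilde f(\lambda,p)$ solves $X_0f''=g''$ where $\rho>0$. The set $S\cap\{x\ge-5\}$ is compact, so all derivatives of $f''$ tend to zero at the origin within $x\ge-5\rho^2$. On each half of $x<-4\rho^2$, the function $f''$ is constant along orbits and hence equals $c_\pm(r,H)$. Evaluating at $x=-5\rho^2$ shows that $c_\pm$ is smooth and flat at $(0,0)$. Therefore $f''$ extends smoothly across $\rho=0$, and $f=f'+f''$ is the required solution.
\end{proof}

The second result is a standard property of the cusp, which we prove for completeness.

\begin{lemma}\label{cusplift}
Let $F_0,F_1$ be cusp germs with the same curve of critical values, the same branch coming from centres. Then $F_1\Lambda=F_0$ for a germ of a diffeomorphism $\Lambda$.
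\end{lemma}

\begin{proof}
Put $\Delta=h^2-4r^3$. By the normal form, it suffices to show that a diffeomorphism germ $\Psi$ preserving each branch of $\Delta=0$ lifts, in the sense that $\Psi F=F\Lambda$. Since $\Psi$ preserves the tangent direction at the cusp, the family $\delta_\lambda^{-1}\Psi\delta_\lambda$ extends smoothly to $\lambda=0$. There it is a map $(r,h)\mapsto(ar,bh)$ with $a,b>0$ and $b^2=a^3$, which is a scaling and lifts. It remains to lift the generator $\xi$ of the family, which is tangent to the curve and depends smoothly on $\lambda\in[0,1]$.

The division theorem gives $\xi\Delta=c\Delta+A(r)+hB(r)$, with parameter $\lambda$. Tangency forces $A=B=0$ for $r\ge0$. As $\Delta\ge4|r|^3$ for $r<0$, the remainder is a smooth multiple of $\Delta$ too. Subtracting a multiple of $4r\partial_r+6h\partial_h$ from $\xi$, we obtain a field annihilating $\Delta$, and hence a smooth multiple of $h\partial_r+6r^2\partial_h$. These two fields lift to
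$$4r\partial_r+2x\partial_x+3y\partial_y\qquad\text{and}\qquad H\partial_r+(x^2-2r)\partial_x+\tfrac32xy\,\partial_y.$$
Both lifts vanish at the origin, so the lift of $\xi$ can be integrated near the origin over $[0,1]$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AK} V. I. Arnold and B. A. Khesin, \emph{Topological Methods in Hydrodynamics}, 2nd ed., Springer, 2021.
\bibitem{BGK} A. Bolsinov, L. Guglielmi and E. Kudryavtseva, Symplectic invariants for parabolic orbits and cusp singularities of integrable systems with two degrees of freedom, arXiv:1802.09910.
\bibitem{CCT} R. Cardona, J. Chaidez and F. Torres de Lizaur, On dynamical invariants of coadjoint orbits of 3D volume-preserving diffeomorphisms, arXiv:2510.12606.
\bibitem{Cerf} J. Cerf, La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie, \emph{Publ. Math. IH\'ES} 39 (1970).
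\bibitem{CV} Y. Colin de Verdi\`ere and J. Vey, Le lemme de Morse isochore, \emph{Topology} 18 (1979), 283--293.
\bibitem{CT} F. Costantino and D. Thurston, 3-manifolds efficiently bound 4-manifolds, \emph{J. Topol.} 1 (2008), 703--745.
\bibitem{DFMS} W. Donnelly, L. Freidel, S. F. Moosavian and A. J. Speranza, Gravitational edge modes, coadjoint orbits, and hydrodynamics, arXiv:2012.10367.
\bibitem{DMT} J.-P. Dufour, P. Molino and A. Toulet, Classification des syst\`emes int\'egrables en dimension 2 et invariants des mod\`eles de Fomenko, \emph{C. R. Acad. Sci. Paris} 318 (1994).
\bibitem{EPT} A. Enciso, D. Peralta-Salas and F. Torres de Lizaur, Helicity is the only integral invariant of volume-preserving transformations, \emph{Proc. Natl. Acad. Sci. USA} 113 (2016).
\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.
\bibitem{GM} T. M. N. Gon\c calves and E. L. Mansfield, Moving frames and Noether's conservation laws -- the general case, arXiv preprint, 2013.
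\bibitem{HMR} D. D. Holm, J. E. Marsden and T. S. Ratiu, The Euler--Poincar\'e equations and semidirect products with applications to continuum theories, \emph{Adv. Math.} 137 (1998), 1--81.
\bibitem{IK} A. Izosimov and B. Khesin, Classification of Casimirs in 2D hydrodynamics, arXiv:1702.01843.
\bibitem{IKM} A. Izosimov, B. Khesin and M. Mousavi, Coadjoint orbits of symplectic diffeomorphisms of surfaces and ideal hydrodynamics, \emph{Ann. Inst. Fourier} 66 (2016), 2385--2433.
\bibitem{Kirillov} I. Kirillov, Classification of coadjoint orbits for symplectomorphism groups of surfaces, \emph{Int. Math. Res. Not.} (2023), 6219--6251.
\bibitem{KM} E. Kudryavtseva and N. Martynchuk, $C^\infty$ symplectic invariants of parabolic orbits and flaps in integrable Hamiltonian systems, arXiv:2110.13758.
\bibitem{Levine} H. Levine, \emph{Classifying Immersions into $\R^4$ over Stable Maps of 3-Manifolds into $\R^2$}, Lecture Notes in Math. 1157, Springer, 1985.
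\bibitem{Maks} S. Maksymenko, Smooth shifts along trajectories of flows, \emph{Topology Appl.} 130 (2003), 183--204.
\bibitem{MB} J. Methven and P. Berrisford, The slowly evolving background state of the atmosphere, \emph{Q. J. R. Meteorol. Soc.} 141 (2015).
\bibitem{Moser} J. Moser, On the volume elements on a manifold, \emph{Trans. Amer. Math. Soc.} 120 (1965), 286--294.
\bibitem{PM} N. Padhye and P. J. Morrison, Fluid element relabeling symmetry, \emph{Phys. Lett. A} 219 (1996), 287--292.
\bibitem{Salmon} R. Salmon, Hamiltonian fluid mechanics, \emph{Annu. Rev. Fluid Mech.} 20 (1988), 225--256.
\end{thebibliography}

\end{document}
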